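# The spin-two ghost does not decouple: one-loop inflation in quadratic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strict renormalizability singles out quadratic gravity as a quantum field theory of the metric. Its inflationary prediction is usually quoted as $8/N_e^2\lesssim r\lesssim 12/N_e^2$, with Starobinsky's value reached when the mass $m_2$ of the spin-two ghost becomes arbitrarily large. We show that loops change this conclusion. First, we derive the one-loop scalaron potential in closed form, without identifying a renormalization scale with the curvature. The ghost adds a gauge-independent slope $5m_2^4/64\pi^2$ to the plateau, and no allowed counterterm removes it. Second, we deduce from CMB data that $m_2\lesssim2.5\times10^{16}$ GeV, whatever the number of e-folds. Below this bound the ghost raises both $n_s$ and $r$, with no new parameter. For $N_e=57$, the tilt $n_s\simeq0.974$ corresponds to $m_2\simeq1.1\times10^{16}$ GeV and $r\simeq0.0065$. Finally, we comment on matter fields and on earlier work.

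## 1 The framework and the question

Locality, diffeomorphism invariance and strict renormalizability lead to the action [1,2]

$$
S=\frac12\int d^4x\sqrt{-g}\left[M_{\rm p}^2(R-2\Lambda_{\rm C})+\frac{c_0}{6}R^2-\frac{c_2}{2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right],\tag{1}
$$

where $M_{\rm p}=2.435\times10^{18}$ GeV. Besides the graviton, it contains a scalaron with $m_0^2=M_{\rm p}^2/c_0$ and a spin-two ghost with $m_2^2=M_{\rm p}^2/c_2$. We take $c_0,c_2\gg1$, so that the theory is weakly coupled and free of tachyons.

The $R^2$ term drives Starobinsky inflation [3]. At tree level and to leading order in the number of e-folds $N_e$, one finds [4,5]

$$
n_s=1-\frac{2}{N_e},\qquad r=\frac{12}{N_e^2}\,\frac{2m_2^2}{m_0^2+2m_2^2},\qquad n_t=-\frac r8 .\tag{2}
$$

In Ref. [1], Buoninfante lets $m_2$ range over $(m_0,\infty)$ and obtains the window $8/N_e^2\lesssim r\lesssim12/N_e^2$. Its lower end moves if other lower limits on $m_2$ are adopted [5,6], while its upper end stays at Starobinsky's value. The scalar tilt in (2) cannot be adjusted, and $n_s\simeq0.974$ would need $N_e\simeq77$ [1].

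A renormalizable theory also predicts its own loop corrections, so we can ask:

<p align="center"><i>Does quadratic gravity reduce to Starobinsky's model when the ghost is heavy?</i></p>

It does not. Let $\phi$ be the canonical scalaron in the Einstein frame and set $x=\sqrt{2/3}\,\phi/M_{\rm p}$. We will show that its potential is

$$
\boxed{\,V=\frac34m_0^2M_{\rm p}^2\left(1-e^{-x}\right)^2+D\left(x-\frac32+2e^{-x}-\frac12e^{-2x}\right),\qquad D=\frac{5m_2^4}{64\pi^2}.\,}\tag{3}
$$

The relative corrections to $D$ are of order $H^2/m_2^2$ and $1/(16\pi^2c_2)$, up to logarithms, where $H$ is the inflationary Hubble rate.

Section 2 derives (3). Section 3 obtains from it an upper bound on $m_2$ and the predictions that replace (2). Section 4 includes matter, and Section 5 separates what is new from what was known.

**Remark.** The calculation is perturbative, and the observables are evaluated at first order in slow roll. We do not address the interpretation of on-shell ghost states, which play no part in the argument.

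## 2 The scalaron potential in quadratic gravity

### 2.1 A first-order action

We introduce an auxiliary field $\chi$ of mass dimension two:

$$
S=\int d^4x\sqrt{-g}\left[\frac12\chi R-U_0(\chi)-\frac{c_2}{4}C^2\right],\qquad
U_0=\frac{3}{4c_0}\left(\chi-M_{\rm p}^2\right)^2+M_{\rm p}^2\Lambda_{\rm C}.\tag{4}
$$

The integral over $\chi$ is Gaussian and ultralocal. It sets $\chi=M_{\rm p}^2+c_0R/3$ and returns (1), so the two actions define the same quantum theory. The three parameters $M_{\rm p}$, $c_0$ and $\Lambda_{\rm C}$ correspond to the three coefficients of the quadratic polynomial $U_0$.

**Two expansion parameters.** Put $\chi=c_2\nu$ and $\rho=c_2/c_0=m_0^2/m_2^2$. Leaving aside the constant term,

$$
S=c_2\int d^4x\sqrt{-g}\left[\frac12\nu R-\frac14C^2-\frac{3\rho}{4}\left(\nu-m_2^2\right)^2\right].\tag{5}
$$

Loops are therefore counted by $1/c_2$, and insertions of $U_0$ by $\rho$. Up to logarithms, a contribution to the Einstein-frame potential with $L$ loops and $k$ insertions has size

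$$
V_{(L,k)}\sim c_2\,m_2^4\,\frac{\rho^k}{(16\pi^2c_2)^L}.\tag{6}
$$

At tree level only $k=1$ occurs, and $V_{(0,1)}\sim m_0^2M_{\rm p}^2$. At one loop there is a term with $k=0$, of size $V_{(1,0)}\sim m_2^4/16\pi^2$. For a heavy ghost, $\rho\ll1$, these two terms can compete. All the others are smaller than $V_{(1,0)}$ by powers of $\rho$ or $1/(16\pi^2c_2)$.

This is the situation of Coleman and Weinberg [7], in which a small tree-level coupling meets a one-loop term while the loop expansion remains valid. As in that case [8], the leading approximation is

$$
V=V_{(0,1)}+V_{(1,0)} .
$$

We thus need the one-loop determinant of (4) at $U_0=0$.

### 2.2 The ghost determinant

**An on-shell background.** For $U_0=0$ the field equations are $R=0$ and

$$
\chi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\chi\propto c_2B_{\mu\nu},
$$

where $B_{\mu\nu}$ is the Bach tensor. Flat space with *any* constant $\chi>0$ solves them. The determinant is therefore on shell for every value of the scalaron.

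In Euclidean signature we write $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$, shift $\chi\to\chi+\hat\chi$, and decompose

$$
h_{\mu\nu}=h^{\rm TT}_{\mu\nu}+\frac13\left(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\right)\sigma+i\left(p_\mu v_\nu+p_\nu v_\mu\right).
$$

The linearized scalar curvature is $p^2\sigma$. Up to total derivatives, the quadratic parts of $\sqrt g\,R$ and $\sqrt g\,C^2$ are

$$
-\frac14p^2|h^{\rm TT}|^2+\frac16p^2|\sigma|^2\qquad\text{and}\qquad\frac12p^4|h^{\rm TT}|^2 .
$$

The quadratic Euclidean action is then

$$
I^{(2)}=\int\frac{d^4p}{(2\pi)^4}\left[\frac18p^2\left(\chi+c_2p^2\right)|h^{\rm TT}|^2-\frac{\chi}{12}p^2|\sigma|^2-\frac12p^2\,{\rm Re}\,(\hat\chi^*\sigma)\right].\tag{7}
$$

**Gauge independence.** Because the background is a solution, (7) does not contain $v_\mu$. Choose any admissible linear gauge function $F_\mu$ and any weight $Y^{\mu\nu}$ in the gauge-fixing term $\frac12F_\mu Y^{\mu\nu}F_\nu$. Both may depend on the background value of $\chi$.

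Now change the integration variable from $v_\mu$ to $F_\mu$. The integral gives $(\det\Delta_{\rm FP})^{-1}(\det Y)^{-1/2}$, where $\Delta_{\rm FP}$ is the Faddeev–Popov operator. This cancels exactly against the gauge-fixing determinants $\det\Delta_{\rm FP}\,(\det Y)^{1/2}$. The Jacobian of the decomposition of $h_{\mu\nu}$ does not involve $\chi$.

A nonlinear reparametrization of the fluctuations changes (7) only by terms proportional to the field equations, which vanish. The result therefore depends on neither the gauge nor the parametrization.

**The remaining modes.** The scalar kernel in the variables $(\sigma,\hat\chi)$ is

$$
-p^2\begin{pmatrix}\chi/6&1/2\\1/2&0\end{pmatrix}.
$$

Its determinant is $-p^4/4$, independent of $\chi$. Only the five components of $h^{\rm TT}$ are left. Up to a constant, they give the Jordan-frame potential

$$
U_1(\chi)=\frac52\int\frac{d^4p}{(2\pi)^4}\,\ln\left(\chi+c_2p^2\right).\tag{8}
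$$

This is the vacuum energy of five bosonic modes with squared mass $\chi/c_2$. The sign of the ghost residue does not enter a determinant.

Three derivatives make the integral convergent:

$$
U_1'''(\chi)=5\int\frac{d^4p}{(2\pi)^4}\frac{1}{(\chi+c_2p^2)^3}=\frac{5}{32\pi^2c_2^2\,\chi}.\tag{9}
$$

Integrating back,

$$
U_1=\frac{5\chi^2}{64\pi^2c_2^2}\ln\frac{\chi}{c_2\mu^2}+\text{a quadratic polynomial in }\chi .\tag{10}
$$

All the divergences and all the scheme dependence lie in the polynomial.

### 2.3 Uniqueness of the potential

The polynomial in (10) is absorbed by $U_0$, but the logarithm is not. Cancelling it would require a bare term $\chi^2\ln\chi$. After $\chi$ is eliminated, such a term makes the bare Lagrangian a non-polynomial function of $R$, which strict renormalizability forbids. Subtracting at a fixed scale in the Einstein frame amounts to adding this term, and so defines a theory different from (1).

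The full potential $U=U_0+U_1$ therefore obeys (9) and has three integration constants. We fix them by physical conditions: the vacuum is flat, its Planck mass is $M_{\rm p}$, and its scalaron mass is $m_0$. Neglecting the observed cosmological constant, these conditions are

$$
U(M_{\rm p}^2)=U'(M_{\rm p}^2)=0,\qquad U''(M_{\rm p}^2)=\frac{3m_0^2}{2M_{\rm p}^2}.\tag{11}
$$

To pass to the Einstein frame, set $\chi=M_{\rm p}^2e^x$ and $g^{\rm E}_{\mu\nu}=e^xg_{\mu\nu}$. The Weyl term is unchanged, the field $\phi=\sqrt{3/2}\,M_{\rm p}x$ is canonical, and $V=e^{-2x}U$. By (10),

$$
V=Dx+a_0+a_1e^{-x}+a_2e^{-2x},\qquad D=\frac{5M_{\rm p}^4}{64\pi^2c_2^2}=\frac{5m_2^4}{64\pi^2}.
$$

The function multiplying $D$ in (3) has this form and equals $\int_0^x(1-e^{-x'})^2dx'=O(x^3)$. The first term of (3) alone thus accounts for the conditions (11). This proves (3).

The strength of the correction is measured by

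$$
\delta\equiv\frac{D}{\tfrac34m_0^2M_{\rm p}^2}=\frac{5m_2^4}{48\pi^2m_0^2M_{\rm p}^2}=\frac{5c_0}{48\pi^2c_2^2}.\tag{12}
$$

It grows with $m_2$, because the scalaron couples to the ghost through the ghost's mass. An effective theory could absorb the result into higher-order operators, but the action (1) has none.

### 2.4 What about curvature, quantization and the beta functions?

**Curvature.** The derivative expansion of the ghost loop is controlled by $H^2/m_2^2$. Its two-derivative terms correct the kinetic terms at relative order $1/(16\pi^2c_2)$. Loops of the light fields contribute at order $H^4/16\pi^2$.

We can check this on a curved background, for any ratio $m_2/m_0$. On the plateau $U_0\simeq3\chi^2/4c_0$, and the four-sphere of radius $\ell$, with $\ell^{-2}=\chi/4c_0$, is a solution for every $\chi$. The second variation of the Weyl term acts only on $h^{\rm TT}$, whose kernel is [9]

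$$
\left(-\nabla^2+2\ell^{-2}\right)\left[\chi+c_2\left(-\nabla^2+4\ell^{-2}\right)\right].
$$

The ratio $c_0/c_2$ enters only through the second factor. Define $X=4c_0/c_2$, which equals $m_2^2/H^2$ for the Einstein-frame Hubble rate $H=m_0/2$. The eigenvalues of that factor are proportional to $w^2+b$, where $b=X-\frac14$ and $w=\frac72,\frac92,\dots$. Their multiplicities are $\frac53w(w^2-\frac{25}4)$.

Expand $\zeta(s)=\frac53\sum_ww(w^2-\frac{25}4)(w^2+b)^{-s}$ in powers of $b$. At $s=0$, the only $b$-dependent terms that survive are those multiplying the pole $\sum_ww^{-1-2s}\simeq1/2s$. Hence

$$
\zeta(0)=\frac53\left(\frac{b^2}{4}+\frac{25b}{8}\right)+\text{const}=\frac{5}{12}X^2+5X+\text{const}.
$$

All other sectors add pure numbers. At fixed $c_0$ and $c_2$ the only scale is $\chi$, so the one-loop action depends on the scalaron as

$$
\Gamma_1=\frac12\left(\frac5{12}X^2+5X+B_0\right)\ln\frac{\chi}{\mu^2}+\text{const},\tag{13}
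$$

where $B_0$ is a number independent of the couplings. Dividing $d\Gamma_1/dx$ by the Einstein-frame volume $8\pi^2/3H^4$ gives the slope

$$
\frac{5m_2^4+60\,m_2^2H^2+12B_0H^4}{64\pi^2}.\tag{14}
$$

This confirms $D$ and exhibits its curvature corrections. For $m_2\sim H$ these corrections are not small compared with $D$. In that case, however, the whole of (14) is negligible against the tree-level slope, which is of order $H^2M_{\rm p}^2/N_e$. Equation (3) can therefore be used throughout the range $m_2\gtrsim H$.

**Quantization of the ghost.** With negative norms and the Feynman prescription, the Wick rotation leading to (8) is the usual one. More generally, consider any prescription that introduces no new scale and retains the ultraviolet divergences of the Euclidean theory, as the fakeon prescription does [10]. In $4-2\varepsilon$ dimensions, dimensional analysis gives

$$
U_1=\chi^2\left(\frac{\chi}{\mu^2}\right)^{-\varepsilon}\left(\frac a\varepsilon+O(1)\right).
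$$

The pole fixes the coefficient of the logarithm, so all such prescriptions give the same $D$.

**Which running matters for inflation?** Let $g_i=1/c_i$. Requiring $U_0+U_1$ to be independent of $\mu$ gives

$$
16\pi^2\,\frac{dg_0}{d\ln\mu}=\frac{10}{3}g_2^2+\dots\tag{15}
$$

The term linear in $X$ in (13), combined with the classical action $-32\pi^2c_0$ of the sphere, supplies the next term, $10g_0g_2$. Both agree with the standard beta function [11].

The momentum-dependent running of Ref. [12] has $-70/3$ in place of $10/3$, and its coefficients depend on the gauge [13]. Both versions have been used for inflation, where they give opposite slopes. Ref. [14] leaves a gauge-independent determination of this sign as an open problem.

Our derivation used no beta function as input. It shows that the slope is positive and is the one given by the standard coefficient. It also fixes the argument of the logarithm, which is the ghost mass $\chi/c_2$. At tree level this equals $m_2^2(1+R/3m_0^2)$, which is proportional to $R$ only far along the plateau.

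## 3 What the CMB says about the ghost

Inflation takes place at $x>0$. With $y=V_{,x}/V$, the slow-roll parameters are $\epsilon=y^2/3$ and $\eta=\frac23V_{,xx}/V$. At first order [4,5],

$$
A_s=\frac{V}{24\pi^2M_{\rm p}^4\,\epsilon},\qquad n_s-1=2\eta-6\epsilon,\qquad r=\frac{16\epsilon}{1+2H^2/m_2^2}.\tag{16}
$$

The denominator of $r$ differs from one only when $\delta$ is negligible. For a heavy ghost we therefore have, at horizon crossing,

$$
V=\frac{3\pi^2}{2}A_s\,r\,M_{\rm p}^4,\qquad y=\frac{\sqrt{3r}}{4}.\tag{17}
$$

### 3.1 An upper bound on the ghost mass

The argument uses only the vacuum conditions (11) and the inequality

$$
U'''(\chi)\ \ge\ \frac{2D}{M_{\rm p}^4\,\chi}\qquad\text{for }\chi\ge M_{\rm p}^2 .\tag{18}
$$

In pure quadratic gravity, (18) is an equality by (9). We keep the weaker form for use in Section 4.

Let $\tau=\chi-M_{\rm p}^2\ge0$ and define

$$
W=\chi U'-2U,\qquad Q=\tau U'-2U .
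$$

At $\tau=0$, the conditions (11) give $W=Q=Q'=0$ and $W'=M_{\rm p}^2U''>0$. Moreover,

$$
W''=\chi U'''\ge\frac{2D}{M_{\rm p}^4},\qquad Q''=\tau U'''\ge0 .
$$

Integrating twice gives $W\ge D\tau^2/M_{\rm p}^4$ and $Q\ge0$. Also $U>0$ for $\tau>0$, because $U''>0$ there.

Since $V=M_{\rm p}^4U/\chi^2$, the inequality for $W$ becomes

$$
Vy=V_{,x}=\frac{M_{\rm p}^4W}{\chi^2}\ge D\,\frac{\tau^2}{\chi^2}.
$$

The inequality for $Q$ becomes

$$
y=\frac{\chi U'}{U}-2\ge\frac{2\chi}{\tau}-2,\qquad\text{that is,}\qquad\frac\chi\tau\le1+\frac y2 .
$$

Together they give $D\le Vy\,(1+y/2)^2$. Inserting (17),

$$
\boxed{\,m_2^4\ \le\ \frac{24\sqrt3\,\pi^4}{5}\,A_s\,r^{3/2}\left(1+\frac{\sqrt{3r}}{8}\right)^2M_{\rm p}^4 .\,}\tag{19}
$$

The values $A_s=2.1\times10^{-9}$ [15] and $r<0.032$ [16] make the right-hand side smaller than $1.1\times10^{-8}M_{\rm p}^4$. Hence

$$
m_2\lesssim2.5\times10^{16}\ {\rm GeV},\qquad c_2\gtrsim10^4 .\tag{20}
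$$

The use of (17) is consistent. Slow roll and the measured $A_s$ require $H<4\times10^{-4}M_{\rm p}$, so a ghost violating (20) would be much heavier than $H$.

The bound holds for any $m_0$ and does not involve $n_s$, $N_e$ or reheating. It excludes the weakly coupled range $1\ll c_2\lesssim10^4$, which at tree level is indistinguishable from Starobinsky's model.

### 3.2 Inflationary implications of a heavy ghost

We now take $N_e$ large with

$$
u\equiv\frac23\,\delta N_e
$$

held fixed. At horizon crossing, both $e^{-x}$ and $\delta$ are of order $1/N_e$. Up to relative corrections of order $\ln N_e/N_e$, the potential (3) gives

$$
V=\frac34m_0^2M_{\rm p}^2,\qquad y=2e^{-x}+\delta,\qquad \eta=-\frac23(y-\delta).
$$

The slow-roll equation $dx/dN_e=2y/3$ then reads

$$
\frac{d}{dN_e}\frac1y=\frac23\left(1-\frac{\delta}{y}\right).
$$

At the end of inflation $1/y$ is of order one, and hence negligible against $N_e$. The solution is $y=\delta/(1-e^{-u})$. Substituting in (16), where $\epsilon$ is subleading in $n_s$, we obtain

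$$
\boxed{\,n_s=1-\frac{2}{N_e}\,\frac{u}{e^u-1},\qquad r=\frac{12}{N_e^2}\left(\frac{u}{1-e^{-u}}\right)^2\frac{2m_2^2}{m_0^2+2m_2^2}.\,}\tag{21}
$$

The scalar amplitude, together with (12), determines both masses in terms of $u$:

$$
\frac{m_0^2}{M_{\rm p}^2}=\frac{24\pi^2A_s}{N_e^2}\,\frac{u^2}{(1-e^{-u})^2},\qquad
\frac{m_2^4}{M_{\rm p}^4}=\frac{1728\,\pi^4A_s}{5N_e^3}\,\frac{u^3}{(1-e^{-u})^2}.\tag{22}
$$

The second expression increases monotonically from zero, so $u$ is a function of $m_2$ and not an extra parameter. For $u\to0$, Eq. (21) reduces to (2).

For comparison with Ref. [1] we set $N_e=57$ in these formulas. Their accuracy, like that of (2), is roughly ten per cent in $r$ and in $1-n_s$.

| $u$ | $m_2$ [GeV] | $m_0$ [GeV] | $n_s$ | $r$ |
|---|---|---|---|---|
| 0.01 | $3.4\times10^{15}$ | $3.0\times10^{13}$ | 0.965 | 0.0037 |
| 0.1 | $6.2\times10^{15}$ | $3.2\times10^{13}$ | 0.967 | 0.0041 |
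| 0.3 | $8.6\times10^{15}$ | $3.5\times10^{13}$ | 0.970 | 0.0049 |
| 0.6 | $1.1\times10^{16}$ | $4.0\times10^{13}$ | 0.974 | 0.0065 |
| 1 | $1.4\times10^{16}$ | $4.8\times10^{13}$ | 0.980 | 0.0092 |

Throughout the table $H^2/m_2^2<10^{-4}$ and $1/(16\pi^2c_2)<10^{-6}$. The terms omitted in Section 2 are thus far smaller than the slow-roll corrections.

**The new window.** The tree-level result (2) is valid for $m_2\lesssim3\times10^{15}$ GeV. Above this mass, $n_s$ and $r$ rise together.

The combination of ACT, Planck and DESI gives $n_s=0.9743\pm0.0034$ [17]. For $N_e=57$ this translates into

$$
m_2=(1.1\pm0.2)\times10^{16}\ {\rm GeV},\qquad r\simeq0.0065^{+0.0016}_{-0.0013},\tag{23}
$$

where the errors reflect only the uncertainty on $n_s$. For $N_e=55$ the central values become $1.2\times10^{16}$ GeV and $0.007$.

The value from Planck alone, $n_s=0.9649\pm0.0042$ [15], is compatible with $u=0$. We therefore do not regard (23) as a detection. The safe statement comes from the two-sigma upper limit $n_s\le0.981$ of the higher measurement, which gives $u\lesssim1.1$. Keeping the assumption $m_2\gtrsim m_0$ of Ref. [1], we find for $N_e=57$

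$$
m_0\lesssim m_2\lesssim1.4\times10^{16}\ {\rm GeV},\qquad0.0025\lesssim r\lesssim0.010 .\tag{24}
$$

These ranges replace $m_0<m_2<\infty$ and $0.0025\lesssim r\lesssim0.0037$.

**Reading off the ghost mass.** On the heavy branch, $1-n_s=\frac43(y-\delta)$ and $D=\delta V$. Using (17) to eliminate $y$ and $V$, we find

$$
m_2^4=\frac{24\pi^4}{5}\,A_s\,r\left[\sqrt{3r}-3(1-n_s)\right]M_{\rm p}^4 .\tag{25}
$$

The number of e-folds has dropped out. A measurement well above the Starobinsky curve $r=3(1-n_s)^2$ gives $m_2$ through (25). One well below it gives $m_2/m_0$ through (2).

**Tests.** Two relations on the heavy branch contain neither $N_e$ nor the couplings. The first is the single-field relation $n_t=-r/8$. The second follows from $dn_s/d\ln k=-dn_s/dN_e=-\frac89y(y-\delta)$:

$$
\frac{dn_s}{d\ln k}=-(1-n_s)\sqrt{\frac r{12}} .\tag{26}
$$

A nearer test concerns $r$. If $n_s\simeq0.974$ is confirmed, the tree-level explanation with $N_e\simeq77$ gives $r\lesssim0.002$, whereas the ghost loop gives $r\simeq0.0065$. A mission with sensitivity near $10^{-3}$, such as LiteBIRD [18], can separate the two.

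## 4 Remarks on matter fields

**The bound survives.** Since $\chi$ has dimension two, strict renormalizability lets it couple to matter only through scalar bilinears. Consider real scalars $\varphi$ with the mass term $-\frac12\varphi^T(m^2+\xi R)\varphi$. Assume that the matrices $m^2$ and $\xi$ satisfy $m^2>0$ and $\xi\ge0$, so that the scalars stay at the origin.

Fermion and vector masses are then independent of $\chi$, and their loops add only a constant to $U$. The shift $\chi\to\chi+\varphi^T\xi\varphi$ removes the coupling to $R$ and leaves the scalar mass matrix

$$
\mathcal M^2(\chi)=m^2+\left(\chi-M_{\rm p}^2\right)K,\qquad K=\frac{3\xi}{c_0}\ge0 .
$$

With $G=(p^2+\mathcal M^2)^{-1}>0$, the one-loop contribution $\Delta U=\frac12\int\frac{d^4p}{(2\pi)^4}{\rm Tr}\ln(p^2+\mathcal M^2)$ satisfies

$$
\Delta U'''=\int\frac{d^4p}{(2\pi)^4}\,{\rm Tr}\left[\left(G^{1/2}KG^{1/2}\right)^3\right]\ge0 .\tag{27}
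$$

Thus (18) still holds at one loop, and with it the bound (19). No matter sector of this kind can cancel the ghost. Models in which a scalar acquires a large $\chi$-dependent expectation value, such as mixed Higgs–$R^2$ inflation, are not covered.

**The Standard Model.** On the plateau, each of the four Higgs components has Einstein-frame squared mass approximately $3\xi m_0^2$ for large positive $\xi$. They add $3\xi^2m_0^2/(4\pi^2M_{\rm p}^2)\simeq10^{-11}\xi^2$ to $\delta$, an effect of the kind studied in Ref. [19]. For $\xi\lesssim10^3$ this is negligible, and the predictions of Section 3.2 are unchanged.

**Many fields.** If the number of conformal matter fields is comparable to $16\pi^2c_2$, their loops must be resummed in (7) [20]. They replace $c_2$ by a form factor $c_2(p^2)=c_2+\beta\ln(p^2/\mu^2)$, with $\beta$ proportional to the number of fields. In the scalar sector they add only a local $R^2$ term, which leaves the determinant $-p^4/4$ unchanged.

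Flat space remains a solution for every $\chi$, so the steps of Section 2.2 give

$$
U'''(\chi)=5\int\frac{d^4p}{(2\pi)^4}\,\frac{1}{\left[\chi+p^2c_2(p^2)\right]^3}\tag{28}
$$

at leading order in the inverse number of fields. This is positive whenever the kernel has no Euclidean zero. The sign of the effect therefore persists in this regime, although the numerical bound (20) does not apply to it.

## 5 A note on earlier work

**The coefficient.** The number in (15) has been known since the early computations of the beta functions [11], and determinants of quadratic gravity on the sphere go back to the same period [9,21]. Salvio and Strumia related slow-roll parameters to beta functions in agravity [22]. Their renormalization group equations also show that the Weyl coupling feeds the $R^2$ coupling, which suggests a naturalness limit on the former. Equation (19) is an observational bound and involves no judgement about tuning.

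**The shape.** Logarithmic and power-law deformations of $R^2$ have been studied as phenomenological models [23,24]. On the plateau they lead to the same dependence on a deformation parameter as the $u$-dependence in (21), and a relation of the form (26) is known for $R^p$ inflation [24]. In those models the deformation is a free parameter. Here it is fixed by the ghost mass.

**Renormalization group improvement.** The closest works apply the running couplings of quadratic gravity to inflation. Percacci and Vacca discussed trajectories that approximate Starobinsky's model [25]. Liu, Quintin and Afshordi [26], Liu and Afshordi [27], and Pastor-Marcos and Afshordi [14] obtained potentials by substituting the curvature for the renormalization scale. Their main analyses omit the Einstein–Hilbert term and fit the amplitude with a large number of matter fields, and they depend on a choice of beta function.

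We have computed the effective potential itself, including the Einstein–Hilbert term and the region of the minimum, and with no need for extra matter. To our knowledge, the potential (3), the bound (19) with its extension to matter, and the relations (22) and (25) between $m_2$ and the CMB observables are new.

### Take-home message

Strict renormalizability allows only three counterterms in the scalaron potential, and the ghost loop produces a fourth structure with a calculable positive coefficient. Starobinsky's predictions are therefore recovered only for $m_0\ll m_2\lesssim3\times10^{15}$ GeV. A lighter ghost lowers $r$ at fixed tilt. A heavier one raises $r$ and the tilt together, and one heavier than about $2.5\times10^{16}$ GeV is already excluded.
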